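\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem*{Question*}{Question}
\newtheorem{Question}{Question}
\def\R{\mathbb{R}}
\def\PH{\mathcal{PH}}
\def\supp{\operatorname{supp}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}

\begin{document}
\title{A smooth ergodic closing lemma for one-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an ergodic closing lemma in the $C^r$-topology, $2\le r\le\infty$,
for partially hyperbolic diffeomorphisms whose one-dimensional center bundle
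has an invariant orientation. Almost every orbit is shadowed in the mean by
periodic orbits of any one-parameter family transverse to $E^s\oplus E^u$.
For this class, this answers a question of Gan and Shi in its
measure-theoretic form. It follows that, $C^r$-generically in this class,
every ergodic measure is a limit of hyperbolic periodic measures.

We also show that an ergodic measure for which the center has no measurable
invariant orientation is a limit of periodic measures, without any
perturbation.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{General setting}

Under hyperbolicity, periodic orbits determine the statistics of all orbits.
K.~Sigmund \cite{Si} proved that periodic measures are dense among the
invariant measures of a basic set. A.~Katok \cite{K} approximated every
hyperbolic ergodic measure of a $C^{1+\alpha}$ diffeomorphism by periodic
measures, and S.~Crovisier \cite{C} did so in class $C^1$ under a domination
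hypothesis.

An ergodic measure with a zero Lyapunov exponent may be far from all periodic
measures, so in general one has to perturb. R.~Ma\~n\'e's \emph{ergodic
closing lemma} \cite{M} says that a $C^1$-small perturbation creates a periodic
orbit which follows a given typical orbit. Hence every ergodic measure of a
$C^1$-generic diffeomorphism is a limit of periodic measures (see also
\cite{ABC}). The proof uses local perturbations, and C.~Gutierrez \cite{Gu}
showed that these do not suffice for closing orbits in the $C^2$-topology.

For partially hyperbolic diffeomorphisms with one-dimensional center, two
kinds of results are available.
\begin{itemize}
\item C.~Bonatti and J.~Zhang \cite{BZ} approximated non-hyperbolic ergodic
measures by periodic measures, with no perturbation, using blenders and the
minimality of the strong foliations. Under hypotheses of the same kind,
\cite{DGS,YZ} obtained approximation by horseshoes.
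\item S.~Gan and Y.~Shi \cite{GS} proved the $C^r$ closing lemma for every
$r\ge 2$, by pushing the dynamics along the center. Y.~Shi and X.~Wang
\cite{SW} closed chain recurrent points, assuming dynamical coherence and an
invariant orientation of the center. These theorems give a periodic orbit
passing near a prescribed point, but do not say where it spends its time.
\end{itemize}
The following question was left open.

\begin{Question*}[{\cite[Problem 2]{GS}}]
Let $r\ge2$. Does the $C^r$ ergodic closing lemma hold for partially hyperbolic
diffeomorphisms with one-dimensional center?
\end{Question*}

We give a positive answer, with shadowing understood in the mean, whenever the
derivative preserves an orientation of the center. This is the form of the
lemma which yields the approximation of measures. Nothing is assumed on the
entropy or the center exponent of the measure, nor on transitivity,
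accessibility or dynamical coherence.

\section{Precise statement of the results}

\subsection{Partial hyperbolicity and transverse families}
Let $M$ be a closed connected manifold. We write $\PH^r(M)$ for the set of
$C^r$ diffeomorphisms $f$ with a continuous $Df$-invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ such that $\dim E^c=1$ and, for some Riemannian
metric and every $x\in M$,
\[
\|Df|_{E^s(x)}\|<\min\{1,\|Df|_{E^c(x)}\|\},\qquad
\max\{1,\|Df|_{E^c(x)}\|\}<\|(Df|_{E^u(x)})^{-1}\|^{-1}.
\]
By \cite{Go}, it is equivalent to ask this for an iterate of $f$. Let
$\PH^r_+(M)$ be the open subset on which $Df$ preserves a continuous
orientation of $E^c$. It contains the time one maps of Anosov flows and the
partially hyperbolic skew products of orientation preserving circle
diffeomorphisms over Anosov diffeomorphisms.

A \emph{family through $f$} is a family of diffeomorphisms $(f_t)_{|t|<1}$
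such that $f_0=f$ and $(x,t)\mapsto f_t(x)$ is $C^2$. It is \emph{transverse}
if $f\in\PH^2_+(M)$ and the vector $\partial_tf_t(x)|_{t=0}$ lies outside
$E^s\oplus E^u$ for every $x$. The basic example, used in \cite{GS}, is
$f_t=X_t\circ f$, where $X_t$ is the flow of a smooth vector field $X$
transverse to $E^s\oplus E^u$. Any smooth field close to the positive unit
field of $E^c$ will do.

\begin{definition}
A point $x$ is \emph{$\eps$-closable} for the family $(f_t)$ if there are
$|t|<\eps$, an integer $N>1/\eps$ and a point $q$ such that
\[
f_t^N(q)=q\qquad\text{and}\qquad
\frac1N\sum_{k=0}^{N-1}d\big(f^k(x),f_t^k(q)\big)<\eps .
\]
\end{definition}

A \emph{periodic measure} is the invariant probability measure on one periodic
orbit. Limits of measures are taken in the weak$*$-topology.

\subsection{Main results when the center is oriented}

\begin{mainthm}\label{thmA}
Let $f\in\PH^2_+(M)$, let $(f_t)$ be a transverse family through $f$, and let
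$\mu$ be an $f$-invariant probability measure. Then $\mu$-almost every point
is $\eps$-closable for every $\eps>0$.

In particular, if $\mu$ is ergodic, there are parameters $t_j\to0$ and periodic
measures $\mu_j$ of $f_{t_j}$ such that $\mu_j\to\mu$.
\end{mainthm}

\begin{Remark}
The family is prescribed in advance and does not depend on $\mu$. With
$f_t=X_t\circ f$, the perturbations are $C^r$-small as soon as $f$ is $C^r$,
$2\le r\le\infty$. They are real-analytic if $f$ and $X$ are. They preserve a
volume if $f$ and $X$ do; such fields $X$ are constructed in
\cite[Section 6]{GS}.
\end{Remark}

\subsubsection{The $C^r$-generic case}
\begin{mainthm}\label{thmB}
Let $2\le r\le\infty$. For $f$ in a residual subset of $\PH^r_+(M)$, every
ergodic measure of $f$ is a limit of periodic measures of $f$ carried by
hyperbolic periodic orbits.
\end{mainthm}

\begin{corollary}\label{c.generic}
For $C^r$-generic $f\in\PH^r_+(M)$:
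\begin{enumerate}
\item the set of invariant probability measures is the closed convex hull of
the periodic measures;
\item if the center exponents of the periodic orbits are bounded away from
zero, then every ergodic measure is hyperbolic; if moreover they all have the
same sign, then $f$ is Anosov.
\end{enumerate}
\end{corollary}

\subsection{Main result when the center is not orientable}
An ergodic measure $\mu$ is \emph{orientable} if $Df$ preserves a measurable
orientation of $E^c$ defined $\mu$-almost everywhere. For instance, if $Df$
reverses a continuous orientation of $E^c$ and $\mu$ is ergodic for $f^2$,
then $\mu$ is not orientable.

\begin{mainthm}\label{thmC}
Let $f\in\PH^2(M)$ and let $\mu$ be a non-orientable ergodic measure. Then
$\mu$-almost every point is $\eps$-closable for the constant family $f_t=f$,
for every $\eps>0$. In particular, $\mu$ is a limit of periodic measures of
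$f$ itself.
\end{mainthm}

Two parts of the question of Gan and Shi are not settled here. First, in
Ma\~n\'e's $C^1$ statement the two orbits are close at \emph{all} times,
whereas ours may separate during a small proportion of the period.

\begin{Question}
Can the mean be replaced by the maximum if arbitrary $C^r$-small perturbations
are allowed?
\end{Question}

Second, one class of measures is covered neither by Theorem~\ref{thmA} nor by
Theorem~\ref{thmC}.

\begin{Question}
If $f\in\PH^r(M)\setminus\PH^r_+(M)$, is every orientable ergodic measure a
limit of periodic measures of $C^r$-small perturbations of $f$?
\end{Question}

\subsection{Idea of the proof}
As $t$ varies, we follow an orbit of $f_t$ which drifts along the center away
from a typical orbit of $f$. If a small fixed push keeps the \emph{average}
drift small forever, it can close a sufficiently close return. Otherwise we
stop when the average drift reaches a small threshold. At that moment the
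drift is macroscopic for a positive proportion of times, hence near a set of
positive measure. Then either the drift closes an orbit, or almost every point
lies on one side of all nearby points of $\supp\mu$. In the latter case the
returns are already displaced in the direction of the push.

This produces an intersection of a strong stable and a strong unstable disc
(Sections~\ref{s.drift} and~\ref{s.A}). Such an intersection gives an
exponentially small return, which is easy to close (Section~\ref{s.loops}).

The center push, and the use of orientation reversing returns to find periodic
points, are due to Gan and Shi \cite{GS}. Playing an exponentially small scale
against the subexponential center distortion, at the cost of a small
proportion of time, is a technique of \cite[Section 4]{BZ}. Our alternative is
a one-sided, parametric analogue of the one between mean equicontinuity and
mean sensitivity \cite{LTY}. No theorem of these papers is used in the proofs.

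\section{Preliminaries}

\subsection{Uniform constants}
Fix $f\in\PH^2(M)$ and a family through $f$ which is either transverse or
constant. Rescale the metric so that $M$ has diameter at most $1$. We use the
following standard facts \cite{HPS}. There are $t_0,\lambda\in(0,1)$ and $K>1$
such that, for $|t|\le t_0$, the map $f_t$ has a partially hyperbolic splitting
$E^s_t\oplus E^c_t\oplus E^u_t$, continuous in $(x,t)$, with
\[
\|Df_t|_{E^s_t}\|\le\lambda,\quad \|Df_t^{-1}|_{E^u_t}\|\le\lambda,\quad
K^{-1}\le J_t(x):=\|Df_t|_{E^c_t(x)}\|\le K .
\]
The local strong stable and unstable manifolds depend continuously on $(x,t)$
in the $C^1$-topology. Let $W^s_t(x)$ and $W^u_t(x)$ be the closed balls of
intrinsic radius $1$ about $x$ in the strong leaves. For $k\ge0$,
\begin{equation}\label{e.contract}
\begin{aligned}
d(f_t^k(x),f_t^k(y))&\le\lambda^k &&\text{if } y\in W^s_t(x),\\
d(f_t^{-k}(x),f_t^{-k}(y))&\le\lambda^k &&\text{if } y\in W^u_t(x).
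\end{aligned}
\end{equation}
We write $v^s,v^c,v^u$ for the components of a vector $v$ in the splitting of
$f_t$. When $E^c_t$ is oriented, $v^c$ is regarded as a real number.

Define $Y_t$ by $Y_t(f_t(x))=\partial_tf_t(x)$. For a transverse family we
choose the invariant orientation so that $Y_0^c>0$. After reducing $t_0$, there
is $\kappa>0$ with $Y^c_t\ge\kappa$ on $M$ for $|t|\le t_0$.

A point $x$ is \emph{generic} for an ergodic measure $\mu$ if $x\in\supp\mu$
and $\frac1n\sum_{k<n}\delta_{f^k(x)}\to\mu$. Almost every point is generic.
The forward orbit of a generic point stays in $\supp\mu$ and accumulates on
every point of it.

For the constant family we also use the double cover $\hat M$ of $M$ formed by
the unit vectors of $E^c$, with the lifted metric. The lift
$\hat f(e)=Df(e)/\|Df(e)\|$ commutes with the isometry $e\mapsto-e$. It is
partially hyperbolic and preserves the tautological orientation of its center.

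\subsection{The height between two strong discs}
Given $o\in M$, orient the center near $o$, using the global orientation if
the family is transverse. The exponential chart identifies a ball about $o$
with a ball of $T_oM=E^s(o)\oplus\R\oplus E^u(o)$. In this chart, $h$ denotes
the middle coordinate and $|\cdot|$ the sum of the norms of the three
coordinates.

\begin{lemma}\label{l.height}
There is $C_1\ge1$ with the following property. For every $o\in M$ and
$\gamma\in(0,1/2)$ there are $t_1\in(0,t_0]$, an open neighborhood $U$ of $o$
and a continuous function $(t,x,z)\mapsto\Delta_t(x,z)$ on
$[-t_1,t_1]\times U\times U$ such that:
\begin{enumerate}
\item $|z-x|\le C_1d(x,z)$, and $|v|\le C_1\|v\|$ for $v\in T_xM$;
\item $|h(e)-1|\le\gamma$ for the positive unit vector $e\in E^c_t(x)$, and
$|h(v)|\le\gamma\|v\|$ for $v\in E^s_t(x)\oplus E^u_t(x)$;
\item $|\Delta_t(x,z)-h(z-x)|\le2\gamma|z-x|$;
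\item if $\Delta_t(x,z)=0$, then $W^s_t(x)$ and $W^u_t(z)$ contain discs
through $x$ and $z$ which lie in the chart and intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items hold near $(o,0)$ by continuity. For $x,z$ near $o$ and $t$
small, $W^s_t(x)$ contains a $\gamma$-Lipschitz graph through $x$ over a fixed
small ball of $E^s(o)$, and $W^u_t(z)$ contains such a graph through $z$ over a
fixed small ball of $E^u(o)$. If $U$ is small enough, the contraction principle
gives a unique pair of points $x',z'$, one on each graph, with the same $E^s(o)$
and $E^u(o)$ coordinates. They depend continuously on $(t,x,z)$. Put
$\Delta_t(x,z)=h(z'-x')$. Item (4) is then clear.

Let $r_s$ be the norm of the $E^s(o)$ coordinate of $x'-x$, and $r_u$ that of
the $E^u(o)$ coordinate of $z'-z$. The Lipschitz bounds give
$r_s+r_u\le|z-x|+\gamma(r_s+r_u)$ and
$|\Delta_t(x,z)-h(z-x)|\le\gamma(r_s+r_u)$. Item (3) follows.
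\end{proof}

\section{From loops to periodic orbits}\label{s.loops}

\subsection{Closing an exponentially small return}
We begin with a finite-time shadowing lemma, proved by the usual fixed point
method. In the transverse case the parameter is one of the unknowns.

\begin{lemma}\label{l.close}
The following holds for all large $N$. Let $|t|\le t_0/2$ and let
$z_i=f_t^i(z_0)$ satisfy $d(z_0,z_N)\le2\lambda^{(N-1)/2}$. Put
$\Lambda=\lambda^{-N/10}$ and $P(i,j)=\prod_{k=i}^{j-1}J_t(z_k)$. Assume that
\begin{itemize}
\item[(i)] $P(i,j)\le\Lambda$ for all $0\le i\le j\le N$, or
\item[(ii)] $P(i,j)\ge\Lambda^{-1}$ for all $0\le i\le j\le N$.
\end{itemize}
Assume also that
\begin{itemize}
\item[(a)] the family is transverse, or
\item[(b)] it is constant and a lift $(\hat z_i)$ of the orbit satisfies
$d(-\hat z_0,\hat z_N)\le2\lambda^{(N-1)/2}$.
\end{itemize}
Then there are $t'$ and $q'$ with $f_{t'}^N(q')=q'$, $|t'-t|\le\lambda^{N/4}$
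and $d(f_{t'}^i(q'),z_i)\le\lambda^{N/4}$ for $0\le i\le N$.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants independent of $N$, $t$ and $z_0$. In case (b) we
orient $E^c(z_i)$ by $\hat z_i$. Let $V=\bigoplus_{i=0}^NT_{z_i}M$, and use the
maximum norm on $V$ and on $V\times\R$. Near the origin, define
$\Phi\colon V\times\R\to V$ by
\begin{align*}
\Phi_0(u,\theta)&=u_0-\exp_{z_0}^{-1}\exp_{z_N}(u_N),\\
\Phi_i(u,\theta)&=u_i-\exp_{z_i}^{-1}f_{t+\theta}(\exp_{z_{i-1}}u_{i-1}),
\qquad 1\le i\le N.
\end{align*}
It suffices to find a zero of $\Phi$ of norm at most $\lambda^{N/4}$, and to put
$t'=t+\theta$ and $q'=\exp_{z_0}u_0$. Let $\mathcal L=D\Phi(0)$. As the family
is $C^2$,
\begin{equation}\label{e.taylor}
\|\Phi(w)-\mathcal Lw\|\le C\lambda^{N/2}+C\|w\|^2 .
\end{equation}
Let $H\subset V\times\R$ be the hyperplane $\{u_0^c=0\}$ in case (a)(i),
$\{u_N^c=0\}$ in case (a)(ii), and $\{\theta=0\}$ in case (b).

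\begin{claim}\label{c.inverse}
For large $N$, the map $\mathcal L|_H\colon H\to V$ is invertible, and its
inverse has norm at most $CN^2\Lambda^2$.
\end{claim}

\begin{proof}
Since $\dim H=\dim V$, it is enough to bound $(u,\theta)\in H$ when
$\xi=\mathcal L(u,\theta)$ has norm at most $1$. The equations are
\[
u_0=Tu_N+\xi_0,\qquad u_i=Df_t(u_{i-1})+\theta Y_t(z_i)+\xi_i,
\]
where $T$ is the derivative at $0$ of $\exp_{z_0}^{-1}\exp_{z_N}$. Put
$R=\|u_0\|+\|u_N\|$. The strong components satisfy
\begin{equation}\label{e.strong}
\|u_i^s\|\le\lambda^i\|u_0^s\|+C(|\theta|+1),\qquad
\|u_i^u\|\le\lambda^{N-i}\|u_N^u\|+C(|\theta|+1).
\end{equation}
The center components satisfy, for $0\le i\le j\le N$,
\begin{equation}\label{e.center}
u_j^c=P(i,j)u_i^c+\sum_{k=i+1}^jP(k,j)\big(\theta Y_t^c(z_k)+\xi_k^c\big).
\end{equation}
The splitting is uniformly continuous and $d(z_0,z_N)\to0$. So the first
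equation gives a number $\omega=\omega(N)\ge\lambda^N$, tending to $0$ as
$N\to\infty$, such that
\begin{equation}\label{e.ends}
\big|\|u_0^s\|-\|u_N^s\|\big|+\big|\|u_0^u\|-\|u_N^u\|\big|
+|u_0^c\mp u_N^c|\le C(\omega R+1).
\end{equation}
The sign is $-$ in case (a) and $+$ in case (b). By \eqref{e.strong} and
\eqref{e.ends}, the strong components of $u_0$ and $u_N$ are at most
$C(\omega R+|\theta|+1)$. Hence, for large $N$,
\begin{equation}\label{e.R}
R\le C\big(|u_0^c|+|u_N^c|+|\theta|+1\big).
\end{equation}

In case (a), one of $u_0^c,u_N^c$ vanishes. By \eqref{e.ends} and \eqref{e.R},
\[
R\le C(|\theta|+1),\qquad |u_0^c|+|u_N^c|\le C(\omega|\theta|+1).
\]
Take $(i,j)=(0,N)$ in \eqref{e.center}. All the coefficients of $\theta$ are
positive. Under (i), keeping the last one gives
$\kappa|\theta|\le|u_N^c|+CN\Lambda$. Under (ii), dividing by $P(0,N)$ and
keeping the first one gives $\kappa K^{-1}|\theta|\le|u_0^c|+CN\Lambda$. In
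both cases $|\theta|+R\le CN\Lambda$ for large $N$.

In case (b), $\theta=0$. Put $P=P(0,N)$. Under (i), \eqref{e.center} and
\eqref{e.ends} give $(1+P)|u_0^c|\le C(\omega R+N\Lambda)$. Under (ii), they
give $(1+P^{-1})|u_N^c|\le C(\omega R+N\Lambda)$. Using \eqref{e.ends} and
\eqref{e.R} again, we get $R\le CN\Lambda$.

Thus $|\theta|+R\le CN\Lambda$ in every case. Solve \eqref{e.center} forward
from $0$ under (i), or backward from $N$ under (ii). This gives
$|u_j^c|\le CN^2\Lambda^2$ for all $j$, and \eqref{e.strong} bounds the other
components.
\end{proof}

By \eqref{e.taylor} and Claim~\ref{c.inverse}, the map
$w\mapsto w-(\mathcal L|_H)^{-1}\Phi(w)$ sends the closed ball of radius
$\lambda^{N/4}$ in $H$ into the ball of radius
$CN^2\Lambda^2\lambda^{N/2}=CN^2\lambda^{3N/10}$. For large $N$ this is less
than $\lambda^{N/4}$. Brouwer's theorem gives the required zero of $\Phi$.
\end{proof}

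\subsection{Loops}
\begin{definition}
Let $0<\eta\le t_0/2$. An \emph{$\eta$-loop of length $n$ for $x$} is a triple
$(t,a,y)$, with $|t|\le\eta$, $a$ an integer in $[0,\eta n]$ and $y\in M$, such
that
\[
\frac1n\sum_{k=0}^{n-1}d\big(f^k(x),f_t^k(y)\big)\le\eta
\quad\text{and}\quad
W^s_t(f_t^a(y))\cap W^u_t(f_t^n(y))\ne\emptyset .
\]
For the constant family, the loop is \emph{reversing} if a lift $\hat y$ of $y$
satisfies $W^s(\hat f^a(\hat y))\cap W^u(-\hat f^n(\hat y))\ne\emptyset$ in
$\hat M$.
\end{definition}

\begin{proposition}\label{p.loop}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $x$ be
generic for an ergodic measure $\mu$, and assume that $x$ has $\eta$-loops of
arbitrarily large length. If the family is constant, assume that they are
reversing. Then $x$ is $\eps$-closable.
\end{proposition}

\begin{proof}
Put $\beta=|\log\lambda|/30$. By uniform continuity there is $C_\beta$ with
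\[
|\log J_t(y)-\log J_0(y')|\le\beta+C_\beta\big(d(y,y')+|t|\big)
\]
for all $y,y'\in M$ and $|t|\le t_0$. Choose $\eta\le t_0/2$ with
$4C_\beta\eta\le\beta$ and $6\eta<\eps$.

Let $(t,a,y)$ be a loop of large length $n$. Write $x_k=f^k(x)$,
$y_k=f_t^k(y)$, $N=n-a\ge n/2$ and $b=\lfloor N/2\rfloor$. Take
$w\in W^s_t(y_a)\cap W^u_t(y_n)$, and consider the orbit segment
\[
z_i=f_t^{\,i-(N-b)}(w),\qquad 0\le i\le N.
\]
By \eqref{e.contract}, $z_0$ is $\lambda^{N-b}$-close to $y_{a+b}$ and $z_N$ is
$\lambda^b$-close to the same point. So $d(z_0,z_N)\le2\lambda^{(N-1)/2}$. For
a reversing loop we make this construction in $\hat M$, and it gives
hypothesis (b) of Lemma~\ref{l.close}.

For $0\le i<N$, let $k(i)$ be the integer in $[a,n)$ congruent to $a+b+i$
modulo $N$. By \eqref{e.contract}, $d(z_i,y_{k(i)})\le\lambda^{|i-(N-b)|}$.
Hence, for large $n$,
\begin{equation}\label{e.mean}
\sum_{i=0}^{N-1}d(z_i,x_{k(i)})\le\eta n+\frac2{1-\lambda}\le3\eta N .
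\end{equation}
It follows that $\sum_{i<N}|\log J_t(z_i)-\log J_0(x_{k(i)})|\le2\beta N$.

Let $\chi=\int\log J_0\,d\mu$. Since $x$ is generic, the sums of
$\log J_0(x_k)-\chi$ over subintervals of $[0,n)$ are uniformly $o(n)$. The map
$i\mapsto k(i)$ sends an interval onto at most two intervals. So, for large $n$
and all $0\le i\le j\le N$,
\[
|\log P(i,j)-(j-i)\chi|\le3\beta N=\log\Lambda .
\]
Thus hypothesis (i) of Lemma~\ref{l.close} holds if $\chi\le0$, and (ii) holds
if $\chi\ge0$.

Let $t',q'$ be given by that lemma, and put $q=f_{t'}^{-(a+b)}(q')$. Then
$f_{t'}^{k(i)}(q)=f_{t'}^i(q')$. By \eqref{e.mean}, for large $n$,
\[
\sum_{k=0}^{N-1}d\big(x_k,f_{t'}^k(q)\big)
\le a+3\eta N+N\lambda^{N/4}\le6\eta N .
\]
Also $|t'|\le\eta+\lambda^{N/4}<\eps$ and $N>1/\eps$.
\end{proof}

\section{Drift along the center}\label{s.drift}
In this section and the next one, the family is transverse.

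\subsection{Paths of orbits}
The following lemma replaces the center foliation, which need not exist.

\begin{lemma}\label{l.path}
There is $Q\ge1$ such that every $p\in M$ lies on a $C^1$ path $p(t)$,
$|t|\le t_0$, with $p(0)=p$ and the following property. For all $k\ge0$, the
velocity $v_k(t)$ of the path $p_k(t)=f_t^k(p(t))$ satisfies
\[
\|v_k^s+v_k^u\|\le Q\kappa,\qquad v_0^c=0,\qquad
v_{k+1}^c=J_t(p_k(t))\,v_k^c+Y^c_t(p_{k+1}(t)).
\]
\end{lemma}

\begin{proof}
The series
\[
V_t(y)=-\sum_{j\ge1}Df_t^{-j}\big(Y_t^u(f_t^j(y))\big)\in E^u_t(y)
\]
converges uniformly, so $V_t(y)$ is continuous in $(y,t)$. By Peano's theorem
and compactness, the equation $p'(t)=V_t(p(t))$ has a solution on $[-t_0,t_0]$
with $p(0)=p$. The velocities satisfy
\[
v_{k+1}=Df_t(v_k)+Y_t(p_{k+1}(t)).
\]
This gives the center relation, and $\|v_k^s\|\le\sup\|Y^s_t\|/(1-\lambda)$
because $v_0^s=0$. Finally $Df_t(V_t(y))+Y^u_t(f_t(y))=V_t(f_t(y))$, so by
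induction $v_k^u=V_t(p_k(t))$, which is uniformly bounded.
\end{proof}

Fix one such path for each $p$; no measurability of this choice will be needed.
Write $p_k=p_k(0)=f^k(p)$. Since $v_k^c\ge0$, it is natural to define the
\emph{drift} and the \emph{mean drift} by
\[
L_k(t)=\Big|\int_0^tv_k^c(s)\,ds\Big|,\qquad
m_n(t)=\frac1n\sum_{k=0}^{n-1}\min\{1,L_k(t)\}.
\]
Lemma~\ref{l.path} gives:
\begin{itemize}
\item[(L1)] $L_k$ is continuous, vanishes at $0$, and is non-decreasing in
$|t|$ on each side of $0$; so the same holds for $m_n$;
\item[(L2)] $L_{k+1}(t)\ge K^{-1}L_k(t)$;
\item[(L3)] $L_0=0$, and $L_k(t)\ge\kappa|t|$ for $k\ge1$;
\item[(L4)] $d(p_k(t),p_k)\le L_k(t)+Q\kappa|t|$, and therefore
\[
\frac1n\sum_{k<n}d(p_k(t),p_k)\le m_n(t)+Q\kappa|t| .
\]
\end{itemize}

\subsection{Stable and sensitive points}
Fix $\eta\in(0,t_0/2]$ and an ergodic measure $\mu$.

\begin{definition}
Let $\sigma=\pm1$. The point $p$ is \emph{$\sigma$-stable} if there is
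$\tau\in(0,t_0]$ such that $m_n(\sigma\tau)\le\eta/4$ for all $n\ge1$.
Otherwise it is \emph{$\sigma$-sensitive}.
\end{definition}

The next lemma is the central step. A single sensitive orbit can be given a
definite drift near almost every point, while its mean drift stays small.

\begin{lemma}\label{l.sensitive}
Let $p$ be generic and $\sigma$-sensitive. For $\mu$-almost every $z$ and every
sufficiently small $\ell>0$, there are $n_j\to\infty$ and $t_j\to0$, with
$\sigma t_j>0$, such that
\[
p_{n_j}\to z,\qquad L_{n_j}(t_j)=\ell,\qquad m_{n_j}(t_j)\le\eta/2 .
\]
\end{lemma}

\begin{proof}
For each large $j$ there is $H_j$ with $m_{H_j}(\sigma/j)>\eta/4$. By
continuity there is $s_j$ between $0$ and $\sigma/j$ such that
\begin{equation}\label{e.stop}
\max_{1\le n\le H_j}m_n(s_j)=\eta/4 .
\end{equation}
Let $N_j\le H_j$ realize this maximum, and put
\[
T_j=\{k<N_j: L_k(s_j)\ge\eta/8\}.
\]
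Then $\#T_j\ge\eta N_j/8$. For fixed $k$ we have $L_k(s_j)\to0$, so $\min T_j$
and $N_j$ tend to infinity.

Passing to a subsequence, the measures
$\frac1{N_j}\sum_{k\in T_j}\delta_{p_k}$ converge to a measure $\nu$ of mass at
least $\eta/8$. As $p$ is generic, $\nu\le\mu$. Hence $\mu(\supp\nu)>0$, and by
ergodicity $\bigcup_{i\ge0}f^i(\supp\nu)$ has full measure.

Let $z=f^i(z')$ with $z'\in\supp\nu$ and $i\ge0$. Along a subsequence there are
$k_j\in T_j$ with $p_{k_j}\to z'$. Put $n_j=k_j+i$, so that $p_{n_j}\to z$. By
(L2) and \eqref{e.stop}, for large $j$,
\[
L_{n_j}(s_j)\ge K^{-i}\eta/8,\qquad
m_{n_j}(s_j)\le m_{k_j}(s_j)+i/k_j\le\eta/2 .
\]
Given $0<\ell\le K^{-i}\eta/8$, choose $t_j$ between $0$ and $s_j$ with
$L_{n_j}(t_j)=\ell$. By (L1), the bound on $m_{n_j}$ persists.
\end{proof}

\subsection{The drift controls the height}
Let $o\in M$, and apply Lemma~\ref{l.height} with $\gamma=1/(100C_1Q)$. Put
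$c=1/(10C_1)$. Choose an open neighborhood $B$ of $o$ and
$\ell_0\in(0,\kappa t_1]$ such that the closed $(1+Q)\ell_0$-neighborhood of
$B$ is contained in $U$.

\begin{lemma}\label{l.cross}
Let $p\in M$ and $0\le a<n$ be such that $p_a,p_n\in B$. Let $t\ne0$ have sign
$\sigma$, and assume that $\ell=L_n(t)$ satisfies
\[
\ell\le\ell_0,\qquad L_a(t)+d(p_a,p_n)\le c\ell .
\]
Then $G(s)=\Delta_s(p_a(s),p_n(s))$ is defined and continuous for $s$ between
$0$ and $t$, and $\sigma G(t)>0$.
\end{lemma}

\begin{proof}
By (L3), $\kappa|t|\le\ell$, so $|t|\le t_1$. By (L4), both paths stay in $U$.
Along each of them the integral of $\|v^s+v^u\|$ is at most $Q\ell$.
Integrating items (1) and (2) of Lemma~\ref{l.height}, we get
\begin{align*}
\sigma h\big(p_n(t)-p_a(t)\big)
&\ge(1-\gamma)\ell-2\gamma Q\ell-C_1\big(L_a(t)+d(p_a,p_n)\big)\ge0.87\,\ell,\\
|p_n(t)-p_a(t)|&\le C_1(1+2Q+c)\ell\le4C_1Q\ell .
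\end{align*}
By item (3), $\sigma G(t)\ge0.87\,\ell-0.08\,\ell>0$.
\end{proof}

\section{Existence of loops: Proof of Theorem~\ref{thmA}}\label{s.A}

\begin{proposition}\label{p.main}
Let $\mu$ be ergodic and $0<\eta\le t_0/2$. Every Borel set $A$ with $\mu(A)>0$
contains a generic point which has $\eta$-loops of arbitrarily large length.
\end{proposition}

\begin{proof}
We may assume that all points of $A$ are generic. Suppose that, for each of
them, the lengths of its $\eta$-loops are bounded. Choose $o$ in the support of
$\mu|_A$, and let $B,\Delta,c,\ell_0$ be as above. Then $\mu(A\cap B)>0$.

By (L4) and Lemma~\ref{l.height}(4), we have the following criterion:
\begin{itemize}
\item[$(*)$] if $|s|\le\min\{\eta,\eta/(2Q\kappa)\}$, $a\le\eta n$,
$m_n(s)\le\eta/2$ and $\Delta_s(p_a(s),p_n(s))=0$, then $(s,a,p(s))$ is an
$\eta$-loop of length $n$ for $p$.
\end{itemize}
Let $\Sigma$ be the set of signs $\sigma$ for which some point of $A$ is
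$\sigma$-sensitive. It may be empty.

\begin{claim}\label{c.side}
Let $\sigma\in\Sigma$. For $\mu$-almost every $z\in B$ there is $\rho>0$ such
that
\begin{equation}\label{e.side}
\sigma\Delta_0(x,z)\ge0\quad
\text{for all }x\in B\cap\supp\mu\text{ with }d(x,z)<\rho .
\end{equation}
\end{claim}

\begin{proof}
Let $p\in A$ be $\sigma$-sensitive. Let $z\in B$, $\ell\le\ell_0$, $(n_j)$ and
$(t_j)$ be as in Lemma~\ref{l.sensitive}, and put $\rho=c\ell/2$. Suppose that
\eqref{e.side} fails. The orbit of $p$ is dense in $\supp\mu$, so there is
$a\ge0$ with
\[
p_a\in B,\qquad d(p_a,z)<\rho,\qquad \sigma\Delta_0(p_a,z)<0 .
\]
Since $a$ is fixed, $L_a(t_j)\to0$. For large $j$ we therefore have
$p_{n_j}\in B$, $\sigma\Delta_0(p_a,p_{n_j})<0$ and
$L_a(t_j)+d(p_a,p_{n_j})\le c\ell$. By Lemma~\ref{l.cross}, the function
$s\mapsto\Delta_s(p_a(s),p_{n_j}(s))$ changes sign between $0$ and $t_j$. At a
zero $s$ we have $|s|\le|t_j|$ and $m_{n_j}(s)\le\eta/2$. By $(*)$, the point
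$p$ has an $\eta$-loop of length $n_j$ for all large $j$, a contradiction.
\end{proof}

For fixed $\rho$, the points $z$ satisfying \eqref{e.side} form a closed subset
of $B$. So there are $\rho>0$ and a Borel set $Z\subset A\cap B$ of positive
measure such that \eqref{e.side} holds for all $z\in Z$ and all
$\sigma\in\Sigma$. By Poincar\'e recurrence there are $p\in Z$ and
$n_j\to\infty$ with $p_{n_j}\in Z$ and $p_{n_j}\to p$. Put
$G_j(s)=\Delta_s(p(s),p_{n_j}(s))$.

\begin{claim}\label{c.two}
For each $\sigma=\pm1$ and all large $j$ there is a parameter $t_j^\sigma$,
with $\sigma t_j^\sigma\ge0$ and $t_j^\sigma\to0$, such that $G_j$ is defined
and continuous between $0$ and $t_j^\sigma$, and
\[
m_{n_j}(t_j^\sigma)\le\eta/4,\qquad \sigma G_j(t_j^\sigma)\ge0 .
\]
\end{claim}

\begin{proof}
If $\sigma\in\Sigma$, take $t_j^\sigma=0$ and apply \eqref{e.side} with $x=p$
and $z=p_{n_j}$. If $p_{n_j}=p$, then $G_j(0)=0$ and the same choice works.

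Otherwise $p$ is $\sigma$-stable, with some constant $\tau$, and
$\ell_j=d(p,p_{n_j})/c$ is positive. For large $j$ we have
$\ell_j\le\min\{\ell_0,\kappa\tau\}$. By (L3) there is $t_j^\sigma$ between $0$
and $\sigma\tau$ with $L_{n_j}(t_j^\sigma)=\ell_j$, and
$|t_j^\sigma|\le\ell_j/\kappa\to0$. Stability gives the bound on $m_{n_j}$.
Lemma~\ref{l.cross}, with $a=0$, gives the rest.
\end{proof}

By Claim~\ref{c.two}, $G_j$ vanishes at some $s\in[t_j^-,t_j^+]$, and
$m_{n_j}(s)\le\eta/4$ by (L1). By $(*)$, the point $p\in A$ has an $\eta$-loop
of length $n_j$ for all large $j$. This contradiction proves
Proposition~\ref{p.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The set of $\eps$-closable points is open. By Propositions~\ref{p.loop}
and~\ref{p.main}, its complement has measure zero for every ergodic measure,
hence for every invariant measure by the ergodic decomposition. Taking
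$\eps=1/j$, $j\ge1$, gives the first assertion.

Let $\mu$ be ergodic, and let $x$ be generic and $1/j$-closable for all $j$,
with data $t_j,N_j,q_j$. Let $\mu_j$ be the periodic measure of $f_{t_j}$ on
the orbit of $q_j$. For a Lipschitz function $\varphi$, the integral
$\int\varphi\,d\mu_j$ differs from $\frac1{N_j}\sum_{k<N_j}\varphi(f^k(x))$ by
at most $\operatorname{Lip}(\varphi)/j$. Since $N_j\to\infty$, we get
$\mu_j\to\mu$.
\end{proof}

\section{The $C^r$-generic case: Proof of Theorem~\ref{thmB}}
We use the standard Baire argument, as in \cite{ABC}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $(\mathcal V_i)$ be a countable basis of open sets for the space of
probability measures on $M$. Let $\mathcal O_i$ be the set of $f\in\PH^r_+(M)$
having a hyperbolic periodic orbit whose measure lies in $\mathcal V_i$. It is
open, so the set $\mathcal R$ of diffeomorphisms lying on the boundary of no
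$\mathcal O_i$ is residual.

Let $f\in\mathcal R$, and let $\mu\in\mathcal V_i$ be ergodic for $f$. Apply
Theorem~\ref{thmA} to a family $X_t\circ f$. We get diffeomorphisms arbitrarily
$C^r$-close to $f$ with a periodic measure in $\mathcal V_i$. Only the center
multiplier of the periodic orbit can have modulus one. An arbitrarily
$C^r$-small perturbation near one point of the orbit changes this multiplier
and keeps the orbit. Thus $f\in\overline{\mathcal O_i}$, and so
$f\in\mathcal O_i$. This holds for every $\mathcal V_i$ containing $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.generic}]
Item (1) follows from Theorem~\ref{thmB} and the ergodic decomposition. The
center exponent is the integral of the continuous function
$\log\|Df|_{E^c}\|$. So every ergodic center exponent is a limit of periodic
ones. If this integral is negative for all invariant measures, then $E^c$ is
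uniformly contracted. If it is always positive, $E^c$ is uniformly expanded.
This gives item (2).
\end{proof}

\section{Non-orientable measures: Proof of Theorem~\ref{thmC}}
The family is now constant, and we move the initial point instead of the
parameter. Let $\hat\mu$ be the lift of $\mu$ to $\hat M$ which is invariant
under $e\mapsto-e$. It is ergodic. Indeed, an invariant set of measure
different from $0$ and $1$ would meet almost every fiber in exactly one point,
and would define an invariant measurable orientation.

For each $\hat p\in\hat M$ choose, by Peano's theorem, a positively oriented
center curve $\hat p(t)$, $0\le t\le t_0$, of unit speed and starting at
$\hat p$. Put $\hat p_k(t)=\hat f^k(\hat p(t))$, and let $L_k(t)$ be the length
of $\hat p_k([0,t])$. We drop hats for projections to $M$. Properties (L1) and
(L2) hold, $L_0(t)=t$, and $d(p_k(t),p_k)\le L_k(t)$.

Fix $\eta\in(0,t_0/2]$, and define $m_n$ and \emph{stable} and \emph{sensitive}
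points as before, for the sign $+1$ only. The proof of Lemma~\ref{l.sensitive}
uses only (L1), (L2) and ergodicity. So that lemma holds for
$(\hat f,\hat\mu)$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{p.loop}, and the last paragraph of the proof of
Theorem~\ref{thmA}, it suffices to rule out the following situation: there is
a Borel set $A$ with $\mu(A)>0$, each point of which has both lifts generic for
$\hat\mu$ and has reversing $\eta$-loops of bounded length only.

Take $o$ in the support of $\mu|_A$. Choose $U,\Delta,\gamma,c,B,\ell_0$ as for
Lemma~\ref{l.cross}, with $Q=1$ and omitting the condition
$\ell_0\le\kappa t_1$. For $\hat x$ over $U$, let $\sgn\hat x=\pm1$ be its sign
for the local orientation.

\begin{claim}\label{c.reverse}
Let $a\le\eta n$, and let $\hat p_a,\hat p_n$ lie over $B$ and have opposite
signs. Put $\sigma=\sgn\hat p_n$ and $\ell=L_a(t)+L_n(t)$, where $t>0$. Assume
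that
\[
\sigma\Delta_0(p_a,p_n)\le0,\qquad d(p_a,p_n)\le c\ell,\qquad
\ell\le\ell_0,\qquad m_n(t)\le\eta .
\]
Then $p$ has a reversing $\eta$-loop of length $n$.
\end{claim}

\begin{proof}
The paths $p_n(s)$ and $p_a(s)$ stay in $U$ and move along the center in the
directions $\sigma$ and $-\sigma$. Hence
\[
\sigma h\big(p_n(t)-p_a(t)\big)\ge(1-\gamma-C_1c)\ell,\qquad
|p_n(t)-p_a(t)|\le C_1(1+c)\ell .
\]
By Lemma~\ref{l.height}(3), $\sigma\Delta_0(p_a(t),p_n(t))>0$. So
$\Delta_0(p_a(s),p_n(s))=0$ for some $s\in[0,t]$, and $(0,a,p(s))$ is an
$\eta$-loop for $p$. It is reversing, because the two strong discs meet inside
the chart and the two signs are opposite.
\end{proof}

\emph{First case: some lift $\hat p$ of a point of $A$ is sensitive.}
Let $\hat z$ over $B$, $\ell\le\ell_0/2$, $(n_j)$ and $(t_j)$ be as in
Lemma~\ref{l.sensitive}, and put $\sigma=\sgn\hat z$. Suppose that some
$x\in B\cap\supp\mu$ satisfies $d(x,z)<c\ell$ and $\sigma\Delta_0(x,z)<0$. Both
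lifts of $x$ lie in $\supp\hat\mu$. So we can fix $a$ with $\hat p_a$ as close
as we wish to the lift of sign $-\sigma$. Claim~\ref{c.reverse} then applies to
$a,n_j,t_j$ for all large $j$, which contradicts $p\in A$.

Thus $\sigma\Delta_0(x,z)\ge0$ for all $x\in\supp\mu$ close enough to $z$. For
almost every $z\in B$ this applies to both lifts of $z$, and so
$\Delta_0(x,z)=0$ for all such $x$. Hence there is a set $Z\subset A\cap B$ of
positive measure and small diameter such that $\Delta_0=0$ on $Z\times Z$.
Since $\hat\mu$ is ergodic, some point over $Z$ returns over $Z$ with the
opposite sign infinitely often. Each such return is a reversing $\eta$-loop, a
contradiction.

\emph{Second case: all lifts of points of $A$ are stable.}
Take $p\in A\cap B$, and a stability constant $\tau$ valid for both of its
lifts. By genericity there are $n_j\to\infty$ such that
$\hat p_{n_j}\to-\hat p$; this holds for both lifts at once. Fix a large $j$.
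If $p_{n_j}=p$, we have a reversing loop of length $n_j$. Otherwise, choose the
lift $\hat p$ for which
\[
(\sgn\hat p_{n_j})\,\Delta_0(p,p_{n_j})\le0 .
\]
The number $\ell_j=d(p,p_{n_j})/c$ is at most $\min\{\tau,\ell_0\}$. As
$L_0(\tau)=\tau$, there is $t\in(0,\tau]$ with $L_0(t)+L_{n_j}(t)=\ell_j$, and
$m_{n_j}(t)\le\eta/4$ by stability. Claim~\ref{c.reverse}, with $a=0$, gives a
reversing $\eta$-loop of length $n_j$. This is again a contradiction, and
Theorem~\ref{thmC} is proved.
\end{proof}

\end{document}
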